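\documentclass{amsart}

\usepackage{amsmath, amssymb, amsfonts, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Boolean elements via linear independence of inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and H\"anni characterized the boolean elements of a Weyl group in two ways: by an explicit list of forbidden Billey--Postnikov patterns, and by three forbidden linear patterns. We give a short proof of both characterizations. An element is boolean exactly when its inversions are linearly independent, and we find a forbidden pattern by restricting to a smallest subspace that contains a dependence. The main step uses only that Dynkin diagrams have no cycles. Neither a type-by-type analysis nor a computer check is needed.
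\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Pattern avoidance was extended from permutations to all Weyl groups by Billey and Postnikov \cite{BP}, who used it to decide when a Schubert variety is smooth. Their patterns (BP patterns, Definition~\ref{def:BP}) arise by intersecting an inversion set with a linear subspace. This paper concerns the description by BP patterns of the following class of elements. Here $\Phi$ is a finite crystallographic root system and $W(\Phi)$ is its Weyl group.

\begin{definition}
We call $w\in W(\Phi)$ \emph{boolean} when its lower Bruhat interval $[\id,w]$ is a Boolean lattice.
\end{definition}

Tenner \cite{Tenner} proved that the boolean permutations are those avoiding $321$ and $3412$, and found lists of signed patterns for types $B$ and $D$. Gao and H\"anni \cite{GH} settled all types. Their main theorem has two versions, and the first is the following.

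\begin{theorem}[Gao--H\"anni]\label{thm:main}
For every root system $\Phi$, the boolean elements of $W(\Phi)$ are exactly the elements that contain none of the BP patterns of Table~\ref{tab:patterns}.
\end{theorem}

\begin{table}[h!]
\centering
\begin{tabular}{c|c}
type & forbidden patterns \\\hline
$A_2$, $B_2=C_2$, $G_2$ & all elements of length at least $3$ ($1$, $3$, $7$ elements) \\\hline
$A_3$, $B_3$, $C_3$ & $s_2s_1s_3s_2$ \\\hline
$D_4$ & $s_2s_1s_3s_4s_2$ \\\hline
\end{tabular}
\smallskip
\caption{The forbidden BP patterns. In ranks $3$ and $4$, the central vertex of the Dynkin diagram is $s_2$.}
\label{tab:patterns}
\end{table}

The second version uses their more flexible notion of a linear pattern (Definition~\ref{def:linear}). It is stated in \cite{GH} for irreducible $\Phi$, an assumption that we will not need.

\begin{theorem}[Gao--H\"anni]\label{thm:linear}
For every root system $\Phi$, the boolean elements of $W(\Phi)$ are exactly the elements that contain none of the linear patterns
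\[\pi_1=s_1s_2s_1\in W(A_2),\quad \pi_2=s_2s_1s_3s_2\in W(A_3),\quad \pi_3=s_2s_1s_3s_4s_2\in W(D_4).\]
\end{theorem}

The proof in \cite{GH} (we refer throughout to the arXiv version) begins with Theorem~\ref{thm:linear}. It rests on a decomposition lemma for roots \cite[Lemma~3.4]{GH}, verified in coordinates for each classical type and by computer for the exceptional types. Theorem~\ref{thm:main} then requires a second case analysis, through the Weyl groups of rank at most $4$, which is again partly done by computer.

We go in the opposite order and need neither analysis. Being boolean is equivalent to having linearly independent inversions, a property that visibly passes to BP patterns. For the converse, we restrict a non-boolean element to a smallest subspace containing a dependence. Two commutations of letters then show that, in rank at least $3$, the restriction is one specific element of a star-shaped root system (Lemma~\ref{lem:key}). This proves Theorem~\ref{thm:main}, and Theorem~\ref{thm:linear} follows from a single formula for the inversions of that element.

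Several ingredients are not new. The independence criterion follows by combining Carter's lemma on products of reflections \cite[Lemma~3]{Carter} with the fact that the boolean elements are those whose length and reflection length agree \cite[Section~5]{BBNW}; we include a direct proof. Star-shaped diagrams already carry the forbidden patterns for smoothness in \cite{BP}. Commuting letters out from between two copies of a generator is a familiar device in work on fully commutative and short-braid avoiding elements \cite{Fan,Stembridge}. Finally, Lemma~\ref{lem:unfold} extends the folding of $A_3$ onto $B_2$ in \cite[Example~2.5]{GH}. Our contribution is to apply these to a minimal linear dependence, which makes the case analysis unnecessary.

Section~\ref{sec:background} recalls the standard facts that we use and the two notions of pattern. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and then Theorem~\ref{thm:linear}.

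\section{Background on Weyl groups and patterns}\label{sec:background}
Let $\Phi$ span the Euclidean space $E$ of dimension $r$. Fix positive roots $\Phi^+$, with simple roots $\alpha_1,\ldots,\alpha_r$ and simple reflections $s_1,\ldots,s_r$. We write $\ell(w)$ for the length of $w\in W(\Phi)$ and
\[I(w)=\{\beta\in\Phi^+ : w\beta\notin\Phi^+\}\]
for its set of \emph{inversions}. The other positive roots are its \emph{non-inversions}. A \emph{factor} of a word is a subword made of consecutive letters. We use four textbook facts.

\begin{itemize}
\item[(F1)] To a word $s_{i_1}\cdots s_{i_n}$ attach the roots $\beta_j=s_{i_n}\cdots s_{i_{j+1}}\alpha_{i_j}$ for $1\le j\le n$. The word is reduced if and only if all $\beta_j$ are positive. In that case they are distinct and are exactly the inversions of its product \cite[\S\S1.6--1.7]{HumRef}.
\item[(F2)] Fix a reduced word for $w$. Then $v\le w$ in the Bruhat order if and only if some subword of it is a reduced word for $v$. The Bruhat order is graded by length \cite[\S2.2]{BB}.
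\item[(F3)] The Dynkin diagram is a forest if edge multiplicities are ignored, and non-adjacent simple reflections commute. Call the diagram a \emph{star} if $r\geq2$ and some vertex, the \emph{center}, is adjacent to all the others, the \emph{leaves}. The stars are $A_2,B_2,G_2,A_3,B_3,C_3,D_4$ \cite[\S11]{HumLie}.
\item[(F4)] Root strings are unbroken: if $\beta$ and $\gamma$ are non-proportional roots and $\beta+a\gamma$ is a root, then so is $\beta+c\gamma$ for every integer $0\le c\le a$ \cite[\S9.4]{HumLie}.
\end{itemize}

For a subspace $E'\subset E$, the set $\Phi'=\Phi\cap E'$ is a root system in its span, with positive roots $\Phi^+\cap E'$. Given $w\in W(\Phi)$, exactly one element of $W(\Phi')$ has inversion set $I(w)\cap E'$ \cite[Section~2]{BP}. It is the \emph{restriction} $w|_{\Phi'}$. In the next two definitions, $R$ is a root system with chosen positive roots and $\pi\in W(R)$.

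\begin{definition}[\cite{BP}]\label{def:BP}
The element $w$ \emph{contains the BP pattern} $\pi$ if, for some subspace $E'$, an isomorphism of root systems $R\to\Phi'=\Phi\cap E'$ preserving positive roots identifies $\pi$ with $w|_{\Phi'}$.
\end{definition}

\begin{definition}[\cite{GH}]\label{def:linear}
The element $w$ \emph{contains the linear pattern} $\pi$ if some linear map from the span of $R$ to $E$, not necessarily injective, sends inversions of $\pi$ to inversions of $w$ and non-inversions of $\pi$ to non-inversions of $w$.
\end{definition}

\begin{example}\label{ex:star}
Suppose that the Dynkin diagram is a star with center $s$ and leaves $t_1,\ldots,t_k$. We call $\sigma=st_1\cdots t_ks$ its \emph{star element}. (In rank $2$ there is one for each choice of center.) Let $\alpha,\gamma_1,\ldots,\gamma_k$ be the corresponding simple roots, and define positive integers $a_i,b_i$ by
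\[t_i\alpha=\alpha+a_i\gamma_i,\qquad s\gamma_i=\gamma_i+b_i\alpha.\]
The $\gamma_i$ are pairwise orthogonal, so the roots that (F1) attaches to this word are
\begin{equation}\label{eq:star}
\alpha,\qquad \gamma_i+b_i\alpha\quad(1\le i\le k),\qquad -\alpha+\sum_{i=1}^k a_i(\gamma_i+b_i\alpha).
\end{equation}
They are positive, so the word is reduced and \eqref{eq:star} lists $I(\sigma)$. The patterns of ranks $3$ and $4$ in Table~\ref{tab:patterns} are the star elements of those ranks.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}
We first translate repeated letters into linear dependence.

\begin{lemma}\label{lem:factor}
Let $xuy$ be a reduced word for $w$, where the factor $u$ has $n$ letters, $d$ of them distinct. Then $y^{-1}I(u)$ consists of $n$ inversions of $w$, and they span a space of dimension $d$.
\end{lemma}
\begin{proof}
Write $u=s_{i_1}\cdots s_{i_n}$ and let $\beta_1,\ldots,\beta_n$ be its inversions, as in (F1). The roots $y^{-1}\beta_j$ are among those attached to $xuy$, so they are inversions of $w$. Since $\beta_j-\alpha_{i_j}$ is a linear combination of $\alpha_{i_{j+1}},\ldots,\alpha_{i_n}$, the $\beta_j$ and the $\alpha_{i_j}$ have the same span, which has dimension $d$.
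\end{proof}

\begin{proposition}\label{prop:independent}
Fix any reduced word for $w$. The following are equivalent:
\begin{enumerate}
\item $w$ is boolean;
\item the word repeats no letter;
\item $I(w)$ is linearly independent.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:factor}, applied to the whole word, shows that (2) and (3) are equivalent. The equivalence with (1) is well known \cite{Tenner,GH}, and we recall the argument. By (F2), the interval $[\id,w]$ has rank $\ell(w)$ and its atoms are the letters of the word. A Boolean lattice has as many atoms as its rank, so (1) implies (2). If (2) holds, then every subword is reduced by (F1), because each of its roots $\beta_j$ has coefficient $1$ on $\alpha_{i_j}$. So (F2) identifies $[\id,w]$ with the lattice of subsets of the letters.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:BP}
The next lemma is the heart of the argument.

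\begin{lemma}\label{lem:key}
Let $r\ge3$ and let $w\in W(\Phi)$ be non-boolean. Suppose that every linearly dependent subset of $I(w)$ spans $E$. Then the Dynkin diagram is a star and $w$ is its star element.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:factor}, the hypothesis implies:
\begin{itemize}
\item[$(*)$] in any reduced word for $w$, a factor that repeats a letter uses all $r$ simple reflections.
\end{itemize}
Take a reduced word for $w$. It repeats a letter, and a shortest factor that does so has the form $sus$, where the letters of $su$ are distinct. By $(*)$, every simple reflection other than $s$ occurs in $u$ exactly once.

Suppose that the diagram is not a star with center $s$. Being a forest, it then has a vertex $t\neq s$ that is not adjacent to $s$ and has at most one neighbor. (If the diagram is connected, take a vertex farthest from $s$. Otherwise take a vertex of degree at most one in a component not containing $s$.) At most one letter of $sus$ fails to commute with $t$, so we can commute $t$ out of this factor, to the left or to the right. We obtain a reduced word for $w$ with a factor $su's$ that does not use $t$, contradicting $(*)$.

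Hence the diagram is a star with center $s$, and $u$ is the product of the leaves, which commute with one another. If some letter follows the factor $sus$, then it is not $s$, so it is a leaf $t$. Commuting the copy of $t$ in $u$ to the end of $u$ creates a factor $tst$, which contradicts $(*)$ as $r\geq3$. Symmetrically, no letter precedes $sus$. Thus $w=sus$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each pattern in Table~\ref{tab:patterns} has a reduced word with a repeated letter, so its inversions are dependent by Proposition~\ref{prop:independent}. If $w$ contains such a pattern, then $I(w)$ is dependent too, and $w$ is not boolean.

Conversely, let $w$ be non-boolean, so that $I(w)$ is dependent. Choose a subspace $E'$ of least dimension for which $I(w)\cap E'$ is dependent, and put $\Phi'=\Phi\cap E'$ and $\pi=w|_{\Phi'}$. Then $\pi$ is not boolean, and by minimality every dependent subset of $I(\pi)=I(w)\cap E'$ spans $E'$. In particular $\Phi'$ has rank $\dim E'$.

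If $\dim E'\ge3$, then $\pi$ is a star element by Lemma~\ref{lem:key}. If $\dim E'\le2$, note that $\ell(\pi)\ge3$, because a reduced word for $\pi$ repeats a letter. This rules out $A_1$ and $A_1\times A_1$, and leaves $A_2$, $B_2$ and $G_2$. In both cases $\pi$ is in Table~\ref{tab:patterns}.
\end{proof}

\begin{remark}
This proof does not use the crystallographic condition, except through the list of stars. It therefore applies to every finite Coxeter group. One adds to Table~\ref{tab:patterns} the star element of $H_3$ and the elements of length at least $3$ in the remaining dihedral groups.
\end{remark}

\subsection{From BP patterns to linear patterns}\label{sub:linear}
For $m=1,2,3$, the pattern $\pi_m$ is the star element of the simply laced star with $m$ leaves, for which all $a_i=b_i=1$. Consider a linear map that sends its central simple root to a vector $\alpha$ and its other simple roots to vectors $\delta_1,\ldots,\delta_m$. By \eqref{eq:star}, the inversions of $\pi_m$ go to
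\begin{equation}\label{eq:inv}
\alpha,\qquad \alpha+\delta_j\quad(1\le j\le m),\qquad \theta:=(m-1)\alpha+\delta_1+\cdots+\delta_m.
\end{equation}
The pattern $\pi_1$ has no non-inversions. Those of $\pi_2$ and $\pi_3$ go to
\begin{equation}\label{eq:noninv}
\begin{aligned}
&\delta_1,\ \ \delta_2 &&(m=2),\\
&\delta_1,\ \ \delta_2,\ \ \delta_3,\quad \alpha+\delta_i+\delta_j\ \ (i<j),\quad \alpha+\delta_1+\delta_2+\delta_3 &&(m=3).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:unfold}
In the notation of Example~\ref{ex:star}, put $m=a_1+\cdots+a_k$. Then $m\le3$, and the star element $\sigma$ contains the linear pattern $\pi_m$.
\end{lemma}
\begin{proof}
The sum $\sum a_ib_i$ counts the edges of the star with multiplicity, so it is at most $3$ by (F3). Hence $m\le3$, and $m=3$ forces all $b_i=1$.

Let $\delta_1,\ldots,\delta_m$ be the list in which each vector $\gamma_i+(b_i-1)\alpha$ is written $a_i$ times. With this choice, \eqref{eq:inv} and \eqref{eq:star} are the same set, namely $I(\sigma)$. This finishes the case $m=1$. For $m\ge2$ we must show that the vectors \eqref{eq:noninv} are positive roots outside $I(\sigma)$.

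Each $\delta_j$ lies on the root string from some $\gamma_i$ to $s\gamma_i$, so it is a positive root by (F4). When $m=3$, the other vectors in \eqref{eq:noninv} have the form $\alpha+\sum c_i\gamma_i$ with $0\le c_i\le a_i$. As $t_i$ adds $a_i\gamma_i$ to $\alpha+\sum_{h<i}c_h\gamma_h$, applying (F4) one leaf at a time shows that these are positive roots as well.

Define the \emph{level} of a root to be the sum of its coefficients on $\gamma_1,\ldots,\gamma_k$. The inversions of $\sigma$ are $\alpha$ at level $0$, the roots $\gamma_i+b_i\alpha$ at level $1$, and $\theta$ at level $m\geq2$. Each $\delta_j$ has level $1$ and is none of the $\gamma_i+b_i\alpha$. When $m=3$, the other roots in \eqref{eq:noninv} have level $2$ or equal $\theta-\alpha$, which has level $3$. So no root in \eqref{eq:noninv} is an inversion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Suppose that $w$ contains the linear pattern $\pi_m$. Then the vectors \eqref{eq:inv} are inversions of $w$, and they satisfy
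\[\alpha+\theta=(\alpha+\delta_1)+\cdots+(\alpha+\delta_m).\]
Some of them may coincide. However, each $\delta_j$ is a root and so is nonzero, which means that $\alpha$ occurs on the left and not on the right. The relation is thus a nontrivial dependence in $I(w)$, and $w$ is not boolean by Proposition~\ref{prop:independent}.

Conversely, let $w$ be non-boolean. By Theorem~\ref{thm:main} it contains a BP pattern $\pi$ from Table~\ref{tab:patterns}. Composing maps shows that every linear pattern of $\pi$ is a linear pattern of $w$, so it suffices to find some $\pi_m$ in $\pi$. If $\pi$ is a star element, Lemma~\ref{lem:unfold} does this.

Otherwise $\pi$ has rank $2$ and length at least $4$. A reduced word for $\pi$ alternates between the two simple reflections, so it has both star elements as factors. Exchanging the center and the leaf exchanges $a_1$ and $b_1$, and $a_1b_1\le3$. Hence one of these factors, say $u$, has $a_1=1$, and Lemma~\ref{lem:unfold} gives inversions $\alpha,\delta_1,\alpha+\delta_1$ of $u$. Write the word as $xuy$. By Lemma~\ref{lem:factor}, the linear map $y^{-1}$ carries these three roots to inversions of $\pi$. Since $\pi_1$ has no non-inversions, $\pi$ contains the linear pattern $\pi_1$.
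\end{proof}

\end{document}
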